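\documentclass{amsart}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\title[Invariants of Finite Groups of Lie Type]{Cohen--Macaulay Invariants of Finite Groups of Lie Type in the Defining Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13A50; Secondary 20G40, 13H10}
\keywords{modular invariant theory, finite groups of Lie type, Cohen--Macaulay ring}

\newcommand{\field}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

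\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}

\begin{document}
\begin{abstract}
We classify the completely reducible representations of the finite groups of Lie type, in the defining characteristic, whose rings of invariants are Cohen--Macaulay. For $\SL_n(q)$ we assume $q>49$; for the other groups the field is arbitrary. Up to trivial summands there are three families: the natural modules of the classical groups, a vector and a twisted covector for $\SL_n(q)$, and the Steinberg module of $\SL_2(p)$. We also show that, with four possible small exceptions, an exceptional group has no non-trivial representation at all in this characteristic with Cohen--Macaulay invariants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A basic question about the ring of invariants of a finite group is whether it is Cohen--Macaulay, that is, free over a homogeneous system of parameters. The answer is yes whenever the order of the group is invertible in the field. In the modular case it is usually no, and Kemper \cite{K4} describes a group-theoretic criterion as one of the holy grails of the subject.

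The finite classical groups supply the best known positive examples. Dickson \cite{D} treated the linear groups, Carlisle and Kropholler the symplectic groups (see \cite[\S8.3]{B}), and Chu and Jow \cite{CJ} the unitary groups. Campbell, Shank and Wehlau computed the invariants of the orthogonal groups of plus type in odd characteristic, and of their Sylow subgroups, in \cite{CSW}; they dealt with odd dimension and even characteristic in \cite{CSW2}. A vector and a covector were studied by Bonnaf\'e and Kemper \cite{BK} and by Chen and Wehlau \cite{CW}. These results invite the question of how far the good behaviour extends, to the exceptional groups and to other representations.

In this paper we answer that question for completely reducible representations in the defining characteristic $p$. After trivial summands are discarded, the ring of invariants is Cohen--Macaulay in precisely three situations: a classical group on a natural module, $\SL_n(q)$ on a vector and a Frobenius twist of a covector, and $\SL_2(p)$ on its Steinberg module (see Theorem~\ref{main}). For the exceptional groups, including the Suzuki, Ree and triality groups, we can drop complete reducibility: no non-trivial module has Cohen--Macaulay invariants (see Theorem~\ref{main_exc}, which omits four small groups). We do not treat $\SL_n(q)$ for $q\le49$, nor modules for classical groups which are not completely reducible.

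Our starting point is the work of Kemper \cite{K1,K3} on bireflections and pointwise stabilisers. Such stabilisers were used by Kemper and Malle \cite{KM} to classify the irreducible groups with polynomial invariants, and by Broer \cite{Br} to show that certain reflection groups do not have Cohen--Macaulay invariants. For the groups of rank one, the depth was found for many representations in \cite{K2}, and our results overlap with that paper there. The irreducible groups generated by bireflections in dimension greater than ten were determined by Guralnick and Saxl \cite{GS}.

Kemper's bireflection theorem says nothing directly about a perfect group. Our first step is to show that, apart from sums of symmetric powers for $\SL_n(q)$, some pointwise stabiliser is a non-trivial $p$-group. This leaves a short list. The most delicate entries are two vectors for $\SL_n(q)$ or $\Sp_{n}(q)$, where bireflections give no obstruction. For the linear groups we exhibit an explicit ideal which fails to be unmixed. For the symplectic groups we regard a quotient as a group scheme. The positive cases follow from the induction on Hook subgroups introduced in \cite{CSW}, combined with a count of degrees.

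For background on invariant theory see \cite{B}. For the structure of groups of Lie type see \cite{GLS}, and for their representations see \cite{J}.

\section{The Setting}
The field $k$ is algebraically closed of characteristic $p$. This is no restriction, since the Cohen--Macaulay property is unaffected by extending scalars. Modules are finite dimensional, and $S:=k[V]$. For $g\in\GL(V)$ define $\nu(g):=\codim V^g$. We call $g$ a \emph{bireflection} if $\nu(g)\le2$. A subgroup of a linear group is \emph{closed} if it is the pointwise stabiliser of a subspace of $V$.

We use the following known results.

\begin{thm}\label{known}
Let $H$ be a finite subgroup of $\GL(V)$ of order divisible by $p$, and let $m$ be the least positive integer with $H^m(H,S)\ne0$.\\
(a) \cite{K3} If $S^H$ is Cohen--Macaulay, then so is $S^K$ for every closed subgroup $K$.\\
(b) \cite{K1} If $H$ is a $p$-group and $S^H$ is Cohen--Macaulay, then $H$ is generated by bireflections.\\
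(c) \cite{K1} If a non-zero element of $H^m(H,S)$ is annihilated by an ideal of $S^H$ of height at least $m+2$, then $S^H$ is not Cohen--Macaulay.\\
(d) \cite{CHP} If $S^K$ is Cohen--Macaulay for a subgroup $K$ of index prime to $p$, then so is $S^H$.\\
(e) \cite{FKS} If $K$ is a Sylow $p$-subgroup, then the depth of $S^H$ is at least $\min\{\dim V,\ \dim V^K+m+1\}$.
\end{thm}

For $K\le H$, let $I_K$ denote the ideal $\tr_K^H(S^K)$ of $S^H$. It annihilates every class in $H^i(H,S)$ whose restriction to $K$ is zero. Furthermore,
\begin{equation}\label{tr}
I_K\text{ does not vanish at $v$ if a Sylow $p$-subgroup of $H_v$ is conjugate into }K.
\end{equation}
To see this, transfer from that Sylow subgroup an invariant which is $1$ at $v$ and $0$ on the rest of the orbit of $v$. Thus Theorem~\ref{known}(c) gives the following.

\begin{lem}\label{crit}
The ring $S^H$ is not Cohen--Macaulay in either of these situations.\\
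(a) For some $i\ge1$ we have $H^i(H,S)\ne0$, and $\nu(g)\ge i+2$ for all $g\in H$ of order $p$.\\
(b) Some non-zero class in $H^1(H,S)$ restricts to zero on every $p$-subgroup $K$ with $\codim V^K\le2$.
\end{lem}

Let $\bG$ be a simple simply connected algebraic group over $k$, with Steinberg endomorphism $F$ and Weyl group $W$. We assume throughout that $G:=\bG^F$ is perfect, and hence quasisimple. Let $B=UT$ be a Borel subgroup of $G$, where $U$ is a Sylow $p$-subgroup. The kernel of a non-trivial $kG$-module is central and of order prime to $p$. We use the same names for subgroups of $G$ and for their images in $\GL(V)$. Every simple $kG$-module is the restriction of a simple $\bG$-module $L(\lambda)$. For $\sigma$ a power of $p$, we write $V^\sigma$ for the corresponding Frobenius twist.

A module is \emph{natural} if $G$ acts on it as one of the groups $\SL_n$, $\SU_n$, $\Sp_n$, $\Omega^\epsilon_n$ over a finite field in its defining representation. In the last case $n$ is even if $p=2$. Twists of natural modules by automorphisms are natural, and so are the modules arising from exceptional isomorphisms. We write $N$ for the defining module of $\SL_n$, $\SU_n$ or $\Sp_n$. Thus the natural modules of $\SL_2(q)$ are the twists of $N$, of $\Sym^2N$ for $q$ odd, and of $N\otimes N^{\sqrt q}$ for $q$ a square. For $q$ even we identify $\Spin_{n+1}(q)$ with $\Sp_n(q)$.

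\section{Sylow Invariants}

\begin{lem}\label{count}
Let $E$ be a finite subgroup of $\GL(V)$. Suppose that its pseudo-reflections, together with the identity, form a group of order $z$ consisting of transvections with a common axis and a common centre. Let $f_1,\dots,f_n$ be a homogeneous system of parameters for $S^E$, with degrees $d_i$, and let $\Gamma$ be a monomial in some homogeneous invariants. Suppose that the monomial factors of $\Gamma$ are linearly independent over $k[f_1,\dots,f_n]$, that there are $\prod d_i/|E|$ of them, and that
$$\deg\Gamma=\sum(d_i-1)-(z-1).$$
Then they form a basis for $S^E$ over $k[f_1,\dots,f_n]$.
\end{lem}
\begin{proof}
By the hyperplane formula of \cite{BC}, the Hilbert series of $S^E$ is
$$\frac1{|E|}\left(\frac1{(1-t)^n}+\frac{z-1}{2(1-t)^{n-1}}+\cdots\right).$$
The average degree of a factor of $\Gamma$ is $\frac12\deg\Gamma$, so the series of the free module which they span has the same first two terms. The quotient therefore has dimension at most $n-2$. Since $S^E$ is torsion-free and a free module is reflexive, the quotient is zero.
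\end{proof}

\begin{thm}\label{positive}
The ring $S^G$ is Cohen--Macaulay if $V$ is natural, if $G=\SL_n(q)$ and $V=N\oplus(N^*)^\sigma$, or if $G=\SL_2(p)$ and $V$ is the Steinberg module.
\end{thm}
\begin{proof}
For the defining module of $\SL_n(q)$ this is Dickson's theorem. In the other cases we use Theorem~\ref{known}(d). We write $\Nm$ for an orbit product over $E$.

\emph{Groups preserving a form.} Let the form be defined over $\field_r$, with Gram matrix $(b_{jl})$. Take $z=1$, $r$ or $\sqrt r$ in the orthogonal, symplectic and unitary cases respectively. We may assume $U\ne1$. Choose coordinates $x_0,x_1,\dots,x_c,y$, where $x_0$ and $y$ belong to a hyperbolic pair. Then $U=E\rtimes U'$, where $U'$ is the corresponding group for the form in $x_1,\dots,x_c$, and $E$ is the Hook subgroup. The group $E$ has order $zr^c$, fixes $x_0$, acts by $x_i\mapsto x_i+a_ix_0$ with $a_i\in\field_r$, and acts regularly on the orbit of $y$. It satisfies the first hypothesis of Lemma~\ref{count}.

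Take as parameters $x_0$, $\Nm(y)$ and $X_i:=x_i^r-x_0^{r-1}x_i$. For $1\le i\le c$ define the $G$-invariant $\xi_i(v):=\sum b_{jl}v_jv_l^{zr^{i-1}}$, except that in the orthogonal case $\xi_1$ is the quadratic form. The monomial $\Gamma:=(\xi_1\cdots\xi_c)^{r-1}$ has $r^c$ factors and degree $z(r^c-1)+c(r-1)$, as the lemma requires.

Modulo $x_0$, the $\xi_i$ lie in $k[x_1,\dots,x_c]$ and their Jacobian is a non-zero multiple of a Moore determinant. They therefore form a $p$-basis of $k(x_1,\dots,x_c)$, and the factors of $\Gamma$ are independent over $k(x_1^r,\dots,x_c^r)$. Since $\Nm(y)$ is monic in $y$, they are independent over the parameters modulo $x_0$, and hence over the parameters. Thus they form a basis for $S^E$. The group $U'$ fixes this basis, fixes $x_0$ and $\Nm(y)$, and acts on the $X_i$ as it does on the $x_i$. By induction $S^U$ is Cohen--Macaulay.

\emph{A vector and a twisted covector.} For $\sigma=1$ this is due to \cite{BK}. In general write $q=\sigma\tau$. Let $E\cong\field_q^{n-1}$ act by
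$$x_n\mapsto x_n+\sum_{i<n}a_ix_i,\qquad y_i\mapsto y_i-a_i^\sigma y_n\quad(i<n).$$
Here $z=1$. Take as parameters $y_n$, $\Nm(x_n)$ and, for $i<n$, $x_i$ and $Y_i:=y_i^q-y_n^{q-1}y_i$. Define
$$\eta_0:=\sum x_iy_i^\tau,\quad \eta_j:=\sum x_i^{\sigma q^{j-1}}y_i\ \ (j\ge1),\quad
\Gamma:=\eta_0^{\sigma-1}(\eta_1\cdots\eta_{n-2})^{q-1}\eta_{n-1}^{\tau-1}.$$
Then $\Gamma$ has $q^{n-1}$ factors and degree $q^{n-1}-1+(n-1)(q-1)$.

Work modulo $y_n$ and over $k(x_1,\dots,x_{n-1})$. By Moore's determinant, $\eta_1,\dots,\eta_{n-1}$ are independent linear forms in $y_1,\dots,y_{n-1}$, and $\eta_0=\sum_{j=1}^{n-1} c_j\eta_j^\tau$ with $c_{n-1}\ne0$. Start from the field generated by the $y_i^q$ and adjoin $\eta_1,\dots,\eta_{n-2},\eta_0,\eta_{n-1}$ in turn. The successive degrees are $q,\dots,q,\sigma,\tau$. Hence Lemma~\ref{count} applies, and we conclude by induction on $n$ as before.

\emph{The Steinberg module.} The image of $B$ is $C_p\rtimes C_{(p-1)/2}$, and it permutes a basis of $V$ as it permutes $\field_p$. The only monomials whose stabiliser has order divisible by $p$ are the powers of the product of the variables. Hence for $i>0$ the group $H^i(B,S)$ is a sum of copies of $H^i(B,k)$, which vanishes for $i<p-2$. By Theorem~\ref{known}(e), $S^B$ has depth $p=\dim V$.
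\end{proof}

\section{Formulating the Main Theorem}
The classification rests on two lemmas, whose proofs we defer to Section~\ref{proofs}. From now on we assume that $q>49$ if $G=\SL_n(q)$.

\begin{lem}\label{dichotomy}
Let $V$ be a non-trivial $kG$-module, completely reducible if $G=\SL_n(q)$. Then one of the following holds.\\
(a) $G$ has a non-trivial closed $p$-subgroup.\\
(b) $G=\SL_n(q)$ and, up to duality and trivial summands, $V=\bigoplus_i(\Sym^{a_i}N)^{\sigma_i}$ with $0<a_i<p$. Moreover, let $R$ be the group of transvections of $N$ with a given axis. Then the pointwise stabiliser of $V^R$ is $R\rtimes T_0$, where $T_0$ is non-trivial, acts faithfully on $R$, and is the image of
$$\{\diag(\lambda,\dots,\lambda,\lambda^{1-n})\mid \lambda\in\field_q^\times,\ \lambda^{a_i}=1\text{ for all }i\}.$$
\end{lem}

\begin{lem}\label{list}
Suppose that a non-trivial $p$-element of $G$ acts as a bireflection on a non-trivial simple module $L$. Then, up to automorphisms of $G$, one of the following holds.\\
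(a) $L$ is natural.\\
(b) $G=G_2(q)$ and $L$ is the minimal module, of dimension $7$, or $6$ if $p=2$.\\
(c) $L$ is an $8$-dimensional spin or half-spin module for $\Spin_7(q)$, ${}^2D_4(q)$ or ${}^3D_4(q)$.\\
(d) $G=\Sz(q)$ and $\dim L=4$.\\
(e) $G=\SL_2(q)$ and $L=N\otimes N^\sigma$ with $1<\sigma<\sqrt q$.\\
If the element acts as a transvection, then $L$ is the defining module of $\SL_n(q)$, $\SU_n(q)$ or $\Sp_n(q)$, again up to automorphisms.
\end{lem}

\begin{thm}\label{main}
Let $G$ be a perfect simply connected finite group of Lie type in characteristic $p$, with $q>49$ if $G=\SL_n(q)$. Let $V$ be a non-trivial completely reducible $kG$-module. Then $k[V]^G$ is Cohen--Macaulay if and only if $V$ is the direct sum of a trivial module and one of the following:\\
(a) a natural module for a classical group;\\
(b) $N^\sigma\oplus(N^*)^{\sigma'}$, where $G=\SL_n(q)$, $n\ge2$, and $\sigma,\sigma'$ are powers of $p$;\\
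(c) the Steinberg module, where $G=\SL_2(p)$.
\end{thm}
\begin{proof}
Neither trivial summands nor automorphisms of $G$ affect the question, so sufficiency is Theorem~\ref{positive}. Suppose that $S^G$ is Cohen--Macaulay. In case (b) of Lemma~\ref{dichotomy}, Lemma~\ref{sym} shows that we have the Steinberg module.

In case (a), Theorem~\ref{known}(a),(b) provide a non-trivial $p$-element $g$ with $\nu(g)\le2$. Each non-trivial simple summand contributes at least $1$ to $\nu(g)$. If there is only one such summand, it appears in Lemma~\ref{list}, and it is natural by Lemmas~\ref{small} and \ref{tensor}. If there are two, then $g$ is a transvection on each. Up to automorphisms, their sum is then either as in (b), or $N\oplus N^\sigma$ for $\SL_n(q)$, $\SU_n(q)$ or $\Sp_n(q)$ with $n\ge3$. Here we use the fact that $N^*$ is a twist of $N$ for $\SL_2$, $\SU_n$ and $\Sp_n$. Lemmas~\ref{twoform} and \ref{twolin} exclude $N\oplus N^\sigma$.
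\end{proof}

\begin{thm}\label{main_exc}
Let $G$ be a perfect group of type ${}^2B_2$, $G_2$, ${}^2G_2$, ${}^3D_4$, $F_4$, ${}^2F_4$, $E_6$, ${}^2E_6$, $E_7$ or $E_8$, other than $\Sz(8)$, $G_2(3)$, ${}^3D_4(2)$ and ${}^3D_4(3)$. Then there is no non-trivial $kG$-module $V$ for which $k[V]^G$ is Cohen--Macaulay.
\end{thm}

We prove this at the end of the next section.

\section{The Exceptional Groups}

\begin{lem}\label{small}
Let $L$ be one of the modules in parts (b), (c), (d) of Lemma~\ref{list}. Then $G$ has a $p$-subgroup which is closed for $L$ and is not generated by bireflections. In particular $k[L]^G$ is not Cohen--Macaulay.
\end{lem}
\begin{proof}
First let $L$ be any rational module for the algebraic group $G_2$ whose non-zero weights are the short roots, each with multiplicity one. Let $a$ and $b$ be the short and long simple roots, and let $e_1,e_2,e_3$ be vectors of weights $2a+b$, $a+b$, $a$. The flag $\langle e_1\rangle\subset\langle e_1,e_2\rangle$ has the Borel subgroup as its stabiliser, and the three weights generate the weight lattice. Hence the pointwise stabiliser of $\{e_1,e_2,e_3\}$ lies in the unipotent radical. It is normalised by the torus, so it is a product of root subgroups. A root subgroup $\bX_\gamma$ fixes an extremal vector of weight $\mu$ if and only if $\langle\mu,\gamma^\vee\rangle\ge0$. The stabiliser is therefore the abelian group
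$$\mathbf K=\bX_{2a+b}\times\bX_{3a+b}\times\bX_{3a+2b}.$$

The group $\langle\bX_{\pm b}\rangle\cong\SL_2$ centralises the first factor and acts naturally on the product of the other two. Thus if $g\in\mathbf K$ has first component $g_1\ne1$, then $g_1$ lies in the closure of the class of $g$, and $\nu(g)\ge\nu(g_1)$. The element $g_1$ moves the vectors of weights $-2a-b$, $-a-b$, $-a$. These lie on different $(2a+b)$-strings, so $\nu(g_1)\ge3$. All bireflections of $\mathbf K(\field_q)$ therefore lie in a subgroup of index $q$. This settles case (b).

For (c), realise $\Spin_8$ as the group of triples $(g_1,g_2,g_3)$ of rotations of the split octonions with $g_1(xy)=g_2(x)g_3(y)$; see \cite[Chapter 3]{SV}. The condition $g_1(1)=1$ defines $\Spin_7$, and a triple in which two components fix $1$ belongs to $G_2$. The graph automorphisms permute the three conditions $g_i(1)=1$. Hence in each case the stabiliser in $G$ of $1\in L$ is $G_2(q)$, and the preceding argument applies.

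In (d), the stabiliser of a highest weight vector is $U$. An element of order $4$ in $\Sp_4(q)$ has a single Jordan block. The bireflections of $U$ are therefore involutions, and these are central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_exc}]
Suppose that $S^G$ is Cohen--Macaulay. Let $M$ be minimal among the submodules on which $G$ acts non-trivially. Then $L:=M/M^G$ is simple, and it is non-trivial because $G$ is perfect. By Lemma~\ref{dichotomy} and Theorem~\ref{known}, some non-trivial $p$-element is a bireflection on $V$. Every bireflection on $V$ is one on $L$. Thus $G$ is $G_2(q)$, ${}^3D_4(q)$ or $\Sz(q)$, and $L$ is as in Lemma~\ref{list}.

If $\tilde v\in M$ lifts $v\in L$, then $g\mapsto g\tilde v-\tilde v$ is a homomorphism $G_v\to M^G$. When it is zero, $v$ and $\tilde v$ have the same stabiliser.

For $G_2(q)$, each of $e_1,e_2,e_3$ has stabiliser $q^5{:}\SL_2(q)$, which is perfect for $q\ge4$. Therefore $\mathbf K(\field_q)$ is closed for $V$, contradicting Theorem~\ref{known}. For ${}^3D_4(q)$ with $q\ge4$, the perfect subgroup $G_2(q)$ is closed for $V$, and we are back in the previous case.

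For $\Sz(q)$ with $q=2^{2m+1}$, take $v$ to be a highest weight vector. The torus $T\cong\field_q^\times$ acts on $U/\Phi(U)\cong\field_q$ by $\lambda$, and on $v$ by a Frobenius twist of $\lambda^{1+2^m}$. The homomorphism above gives a $T$-equivariant map $U/\Phi(U)\to\Hom(kv,M^G)$. If it is non-zero, then $q-1$ divides a sum of three powers of $2$. A positive multiple of $q-1$ has binary digit sum at least $2m+1$, so this forces $q=8$. Hence $U$ is closed for $V$, which is again a contradiction.
\end{proof}

\section{Two Vectors}

\begin{lem}\label{twoform}
If $G$ is $\SU_n(q)$ or $\Sp_n(q)$, with $n\ge3$, and $V=N\oplus N^\sigma$, then $S^G$ is not Cohen--Macaulay.
\end{lem}
\begin{proof}
In the unitary case, fix a non-degenerate subspace of $N$ of codimension $3$ and an isotropic vector orthogonal to it. The resulting closed subgroup is a Sylow $p$-subgroup of $\SU_3(q)$. Its bireflections on $V$ are the transvections of $N$, which are central. Now apply Theorem~\ref{known}.

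In the symplectic case, fix a non-degenerate subspace of codimension $4$ and an isotropic plane orthogonal to it. The resulting closed subgroup $E$ is the group of symmetric $2\times2$ matrices $\alpha$ over $\field_q$. After discarding trivial summands, $S=D[y_1,y_2,y_1',y_2']$ with $D=k[x_1,x_2,x_1',x_2']$. The group $E$ fixes $D$ and acts by $y\mapsto y+\alpha x$, $y'\mapsto y'+\alpha^\sigma x'$. The action is free except over $q+1$ planes in $\operatorname{Spec}D$. These are the $\GL_2(q)$-translates of $x_1=x_1'=0$, and any two meet only at the origin.

Suppose that $A:=S^E$ is Cohen--Macaulay. Then $A$ is free over $D$, so $(S\otimes_DS)^{E\times E}=A\otimes_DA$. Hence addition in the variables $y,y'$ makes $A$ a Hopf algebra over $D$. A group scheme of finite type over a field is a local complete intersection \cite[Exp.~VII$_{\mathrm B}$, 5.5.1]{SGA}. Since $A$ is graded and flat over $D$, it is thus a quotient of $D[z_1,\dots,z_l]$ by $l-4$ relations. We may take the $z_i$ in the augmentation ideal $I$. The module $I/I^2$ has rank $4$, with $l$ generators and $l-4$ relations, so it has projective dimension at most $1$.

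Taking linear parts in $y,y'$ gives a map $I/I^2\to D^4$. It is an isomorphism away from the planes, where the quotient by $E$ is \'etale. Since $I/I^2$ has no associated prime of height greater than $1$, the map is injective. Its cokernel $C$ therefore has depth at least $2$ and is supported on the planes. Consequently $C$ is a direct sum of $q+1$ modules, one for each plane.

Setting $x_1'=0$ in an invariant gives a polynomial in $y_1^q-x_1^{q-1}y_1$ and the other variables. Thus the coefficient of $y_1$ in its linear part lies in $(x_1,x_1')$, and the same is true for $y_1'$. It follows that $C$ maps onto $(D/(x_1,x_1'))^2$, so that each summand of $C$ needs two generators. This gives $2(q+1)\le4$, a contradiction.
\end{proof}

\begin{lem}\label{twolin}
If $G=\SL_n(q)$, with $n\ge3$, and $V=N\oplus N^\sigma$, then $S^G$ is not Cohen--Macaulay.
\end{lem}
\begin{proof}
Write $q=\sigma\tau$. By interchanging the summands we may assume $\tau\le\sigma$, the untwisted case being $\tau=1$. Then $q\ge8\tau$. Let $H$ be the pointwise stabiliser of an $\field_q$-rational subspace of $N$ of codimension $2$. Let $K\le H$ be the pointwise stabiliser of a rational hyperplane containing it. Suppose that $S^H$ is Cohen--Macaulay.

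Let $v=(x_1,x_2,y)$ be three of the coordinates on $N$, chosen so that the subspace is $x_1=x_2=0$ and the hyperplane is $x_1=0$. Let $v'=(x_1',x_2',y')$ consist of the $\tau$-th powers of the corresponding coordinates on $N^\sigma$. The group $H$ acts in the same way on $v$ and $v'$, through $H_1:=\field_q^2\rtimes\SL_2(q)$. Write $v^q$ for the entrywise power, and define invariants
\begin{gather*}
\Delta:=x_1x_2'-x_2x_1',\qquad\Lambda:=x_1x_2^q-x_2x_1^q,\\
u:=\det(v,v',v^q),\qquad u':=\det(v,v',v'^q),\qquad t:=\det(v,v^q,v'^q).
\end{gather*}
Let $\rho$ be the substitution $x_i\mapsto s\xi_i$, $x_i'\mapsto s'\xi_i$ on $k[v,v']$. Its kernel is generated by $\Delta$. Put $\kappa:=\xi_2^q-\xi_1^{q-1}\xi_2$, $\lambda:=\xi_1\kappa$ and $w:=sy'-s'y$. Then
$$\rho(\Lambda)=s^{q+1}\lambda,\quad\rho(u)=-s^q\lambda w,\quad\rho(u')=-s'^q\lambda w,\quad\rho(t)=s\lambda w^q.$$

\emph{Step 1: there is an $H_1$-invariant $f\in k[v,v']$ with $\rho(f)=(s\lambda^2w^{2q+1})^\tau$.}
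The group $K$ fixes $x_1$, $X:=x_2^q-x_1^{q-1}x_2$ and $Y:=y^q-x_1^{q-1}y$, as well as their primed versions and $z:=x_1y'-x_1'y$. Put $\eta:=XY'-X'Y$ and
$$g:=x_1z\eta^2+2Xx_1'^{\,q-1}z^2\eta+XX'x_1^{q-1}x_1'^{\,q-2}z^3.$$
We have $\rho(X)=s^q\kappa$, $\rho(z)=\xi_1w$ and $\rho(\eta)=\kappa w^q-\delta$, where $\delta:=\kappa(ss'\xi_1)^{q-1}w$. Substituting gives
$$\rho(g)=s\xi_1^2w\,(\rho(\eta)+\delta)^2=s\lambda^2w^{2q+1}.$$
Hence $\Delta$ divides $ut^2+\Lambda g$, and $ut^2\in(\Delta,\Lambda)S^K$. Applying the transfer gives $I_K\,ut^2\subseteq(\Delta,\Lambda)S^H$.

At a point where some $x_i$ or $x_i'$ is non-zero, the stabiliser in $H$ fixes a rational hyperplane of $N$, and so is conjugate into $K$. By \eqref{tr}, $I_K$ has height at least $4$. The polynomials $\Delta$ and $\Lambda$ are coprime, so $(\Delta,\Lambda)S^H$ is unmixed of height $2$. Therefore $ut^2\equiv-\Lambda f_0$ modulo $\Delta$ for some $f_0\in S^H$, and then $f_0\equiv g$ modulo $\Delta$. Set the unused coordinates equal to zero and take $f:=f_0^\tau$. We may assume that $f$ is homogeneous of degree $\tau(4q+3)$ in $v,v'$.

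\emph{Step 2: no such $f$ exists.}
We have $(u,u')=\ell+\Delta\cdot(y^q,y'^q)$, where $\ell$ is a pair of linear forms in $y,y'$. Thus $k[v,v'][\Delta^{-1}]$ is free of rank $q^2$ over the normal ring $k[x,x'][\Delta^{-1}][u,u']$, which is therefore the ring of invariants of $\field_q^2$. Write $f=\sum_bP_b(u,u')$, where $P_b$ is a form of degree $b$ with coefficients in $k[x,x']^{\SL_2(q)}[\Delta^{-1}]$.

By $y$-degree we mean total degree in $y,y'$. The largest $b$ satisfies $bq\le\deg f$, so $b\le4\tau<q-1$. The terms of $P_b(u,u')$ have $y$-degree congruent to $b$ modulo $q-1$. Hence each $P_b(u,u')$ is a polynomial, and only $b=3\tau$ contributes to $\rho(f)$. We may therefore assume that $f=\Delta^{-j}P(u,u')$, where $P$ has degree $3\tau$, polynomial coefficients, and $\rho(P)\ne0$.

Let $P^{[i]}$ be the coefficient of $\varepsilon^i$ in $P(\ell+\varepsilon(y^q,y'^q))$. The part of $f$ of $y$-degree $3\tau+i(q-1)$ is $\Delta^{i-j}P^{[i]}$. For $i=2\tau$ this part is not killed by $\rho$, so $j\ge2\tau$. For $i=3\tau$ it is a polynomial, so $j\le3\tau$. The coefficients of $P$ have degree
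$$d=\tau(4q+3)+2j-3\tau(q+2)=\tau(q+1)+2(j-2\tau)<q^2-q.$$
Their images under $\rho$ have degree $d$ in $s,s'$ and are $\SL_2(q)$-invariant of degree $d$ in $\xi_1,\xi_2$. By Dickson's theorem, the invariants of degree less than $q^2-q$ are polynomials in $\lambda$. Hence $q+1$ divides $d$, which gives $j=2\tau$ and $d=\tau(q+1)$.

Finally, $\rho(P^{[i]})=0$ for $i<2\tau$, since $f$ is a polynomial. As $\rho(\ell)=-\lambda w(s^q,s'^q)$, the binary form $\rho(P)(Z,Z')$ vanishes to order $2\tau$ at $(s^q,s'^q)$. It is therefore divisible by $(s'^qZ-s^qZ')^{2\tau}$. This requires $d\ge2\tau q$, a contradiction.
\end{proof}

\section{Symmetric Powers and Tensor Products}

\begin{lem}\label{sym}
In case (b) of Lemma~\ref{dichotomy}, $S^G$ is not Cohen--Macaulay unless $G=\SL_2(p)$ and $V$ is the Steinberg module, up to trivial summands.
\end{lem}
\begin{proof}
Let $H=R\rtimes T_0$ and $e=|T_0|>1$. Since $e$ divides every $a_i$, the prime $p$ is odd. Every non-trivial $g\in R$ has
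$$\nu(g)=c:=\sum_i\dim\Sym^{a_i-1}N.$$
By Lemma~\ref{crit}(a), it suffices to find a non-zero class in $H^i(H,S)=H^i(R,S)^{T_0}$ with $1\le i\le c-2$.

The ring $H^*(R,k)$ has exterior generators in degree $1$ and polynomial generators in degree $2$. We identify the character group of $T_0$ with $\mathbb Z/e$ so that the generators of each kind have weights $1,p,p^2,\dots$. Choose generators $\alpha$ and $\beta$, of degrees $1$ and $2$, both of weight $1$. Then $\alpha\beta^{e-1}$ is invariant, which settles the case $c\ge2e+1$. If $R$ is not cyclic, there is a second exterior generator $\alpha'$. Its weight is non-zero, so $\alpha\alpha'\beta^l$ is invariant for some $0\le l\le e-2$. This settles the case $c\ge2e$.

If $n\ge3$, then $c\ge2e$ unless $n=3$ and there is a single summand, with $a_1=2$. In that case consider the stabiliser of a non-degenerate element of $\Sym^2N$ and the square of an isotropic vector. It is a group $\field_q\rtimes C_2$, where $C_2$ acts by $-1$, and its elements of order $p$ have $\nu=4$. If $q>p$, the class $\alpha\alpha'$ applies. If $q=p$, this is the linear group arising for $n=2$ and $a=4$, which we treat below.

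Now let $n=2$, so that $R=U$ and $c=\sum a_i$. Here $e=d/\gcd(d,2)$, where $d$ is the greatest common divisor of $q-1$ and the $a_i$. If $c\le2e$, then either there is one summand and $a_1=2e$, or there are at most two and each $a_i=e$ is odd. Put $a=a_1$. Then $a\ge3$ divides $q-1$. We may assume that $\Sym^aN$ is a summand of $V$. It has coordinates $x_0,\dots,x_a$, where $x_0$ is fixed by $U$ and $x_i$ has weight $i$.

Suppose that, in characteristic zero, the binary form of degree $a$ has a covariant of degree $\delta$, weight $\omega$ and order $o=\delta a-2\omega$, and that
\begin{equation}\label{link}
\delta a+o<2p-2.
\end{equation}
No other dominant weight up to $\delta a$ is then linked to $o$. By the linkage principle, $S$ has a direct summand isomorphic to $\Sym^oN$, whose $U$-fixed vector $f$ has weight $\omega$. Since $o+1<p$, the vector $f$ is not a transfer for $\field_p\le U$. By periodicity, $f\beta^l$ has non-zero restriction to $\field_p$ for every $l\ge1$. It is $T_0$-invariant if $e$ divides $\omega+l$. Recall that there is a covariant of degree $2$ of each even weight $\omega\le a$.

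\emph{The case $a$ even.} If $q>p$ we are done, as $c=2e$. If $q=p$ and $V$ is not the Steinberg module, then $a\le(p-1)/2$. For $a\ge6$ take $(\delta,\omega,l)=(2,a-2,2)$. For $a=4$ take the sextic covariant of the quartic, with $(\delta,\omega,l)=(3,3,1)$.

\emph{The case $a\ge5$ odd.} If $a\le p-4$, take $(\delta,\omega,l)=(2,a-1,1)$. Otherwise $a=p-2$, and the exterior generators have weights $1,2,\dots,2^{r-1}$, where $q=p^r$. Since $a$ divides $2^r-1$, we have $a<2^r$. The binary expansion of $a$ gives an invariant product of at most $a-2$ distinct exterior generators.

\emph{The case $a=3$.} Let $h$ be the leading coefficient of the Hessian, of degree $2$ and weight $2$. If $q>p^2$, the cocycle $s\mapsto s^{p^2}h$ on $U=\field_q$ is $T_0$-invariant. It is not a coboundary, because the coboundaries of quadratic forms in the $x_i$ have degree at most $6$ in $s$. If $q\le p^2$, then $p\ge11$, and \eqref{link} holds for the square of the Hessian. This gives a summand $\Sym^4N$ with weights $4,\dots,8$. The module $\Sym^5N$, graded with weights $4,\dots,9$, is a non-split extension of the trivial $H$-module by this summand. In both cases $H^1(H,S)\ne0$.
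\end{proof}

\begin{lem}\label{tensor}
If $G=\SL_2(q)$ and $V=N\otimes N^\sigma$ with $1<\sigma<\sqrt q$, then $S^G$ is not Cohen--Macaulay.
\end{lem}
\begin{proof}
Write $q=\sigma\tau=q_0^m$, where $\field_{q_0}=\field_q\cap\field_\sigma$. The element $a\in U=\field_q$ fixes $x_0$ and acts by
$$x_1\mapsto x_1+ax_0,\quad x_2\mapsto x_2+a^\sigma x_0,\quad y\mapsto y+ax_2+a^\sigma x_1+a^{1+\sigma}x_0.$$
A subgroup of $U$ whose fixed space has codimension at most $2$ lies in some $a\field_{q_0}$. On such a subgroup, the cocycle $\chi(a):=a^{q/q_0}x_0$ is the coboundary of a multiple of $x_1$. Let $H=U\rtimes T_0$ be the stabiliser of a highest weight vector. By Lemma~\ref{crit}(b), it suffices to find an $S^U$-multiple of $\chi$ which is $T_0$-invariant and is not a coboundary.

If $m$ is odd, then $T_0$ acts trivially. Since $q/q_0\notin\{1,\sigma\}$, the cocycle $\chi$ itself will do.

If $m$ is even, then $\sigma$ is an odd power of $q_0$, $\tau\ge\sigma q_0^2$, and $|T_0|$ divides $q_0+1$. Put $X:=x_1^\sigma-x_0^{\sigma-1}x_2$. Give $x_0,x_1,x_2,a$ the weights $0,1,\sigma,1$. Then $X^{q_0}\chi$ has weight $\sigma q_0+q/q_0\equiv0$ modulo $q_0+1$, and so is $T_0$-invariant. Suppose that it is the coboundary of a form $h$, necessarily of degree $d=\sigma q_0+1$.

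Set $x_0=1$. The $U$-invariants are then generated by $X$, $X':=x_2^\tau-x_1$ and $Q:=y-x_1x_2$. Hence $h=X^{q_0}x_2^{\tau/q_0}+I(X,X',Q)$ for some polynomial $I$. A curve on which $X$ and $Q$ are constant is parametrised by $x_1$. On it $X'$ has degree $q$, the first term of $h$ has degree at most $q/q_0$, and $h$ has degree at most $d(\sigma+1)<q$. Therefore $I$ does not involve $X'$.

The leading form of an element of $k[X,Q]$ lies in $k[x_1^\sigma,x_1x_2]$. If $\tau>\sigma q_0^2$, the leading form of $X^{q_0}x_2^{\tau/q_0}$ lies outside this ring and has degree greater than $d$. If $\tau=\sigma q_0^2$, the same is true of
$$X^{q_0}x_2^{\sigma q_0}+Q^{\sigma q_0}=(y^\sigma-x_2^{\sigma+1})^{q_0}.$$
Either way $\deg h>d$, a contradiction.
\end{proof}

\section{Proofs of Lemmas \ref{dichotomy} and \ref{list}}\label{proofs}

We need two elementary observations. The first is a form of Thompson's $A\times B$ lemma.

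\begin{lem}\label{elem}
Let $O$ be a finite $p$-subgroup of $\GL(V)$.\\
(a) A $p'$-element $t$ which centralises $O$ and fixes $V^O$ pointwise is trivial.\\
(b) If $Z$ is a non-trivial subgroup of the Frattini subgroup $\Phi(O)$, then $V^Z\ne V^O$.
\end{lem}
\begin{proof}
(a) The $O$-module $(t-1)V$ meets $V^t$ trivially. It therefore has no non-zero fixed vector, and so is zero.

(b) Let $V'/V^O=(V/V^O)^O$, which is non-zero. Then $O$ acts on $V'$ through the group $\Hom(V'/V^O,V^O)$, which is abelian of exponent $p$. Hence $\Phi(O)$ fixes $V'$.
\end{proof}

\subsection{Proof of Lemma \ref{dichotomy}}
Let $Z=\bX_\theta^F$, where $\theta$ is the highest root. For the Suzuki and Ree groups let $Z$ be the centre of $U$. Then $Z\cong\field_q$ is central in $U$, and $P:=N_G(Z)$ is a parabolic subgroup which acts on $Z$ by scalars. The subgroup $P$ is maximal unless $G=\SL_n(q)$ with $n\ge3$. The commutator relations give $Z\le\Phi(U)$ unless $G=\SL_2(q)$.

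Let $H$ be the pointwise stabiliser of $V^Z$ and let $P'\ge P$ be its setwise stabiliser, so that $Z\le H\trianglelefteq P'$. If $G\ne\SL_2(q)$, then $U\not\le H$ by Lemma~\ref{elem}(b). If $G=\SL_2(q)$, then $H\ne G$ by complete reducibility. Since $G$ is quasisimple, $P'\ne G$ in both cases. By Lemma~\ref{elem}(a), $O:=C_H(Z)$ is a $p$-group. We claim that
\begin{equation}\label{str}
H\text{ acts on $Z$ by scalars},\qquad O\le Q:=O_p(P'),\qquad [P',H]\le O.
\end{equation}
This is clear if $P'=P$. Otherwise $G=\SL_n(q)$ and, up to duality, $P'=R\rtimes\GL_{n-1}(q)$ is the stabiliser of a hyperplane. Then $H$ contains $R$, and $H/R$ is a normal subgroup of $\GL_{n-1}(q)$ which does not contain $\SL_{n-1}(q)$. It is therefore central, and \eqref{str} holds with $O=R$.

Assume that $G$ has no non-trivial closed $p$-subgroup. Let $1\ne g\in O$. The pointwise stabiliser $H'$ of $V^g$ lies in $H$, is normalised by $Z$, and contains a non-trivial $p'$-element. That element acts on $Z$ by a non-trivial scalar, so $Z\le[Z,H']\le H'$. Thus
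\begin{equation}\label{ti}
V^g=V^Z=V^O\qquad\text{for all }1\ne g\in O.
\end{equation}
It follows that $O$ is abelian, by Lemma~\ref{elem}(b), and that $O\cap O^\gamma=1$ for $\gamma\notin P'$.

Choose a non-trivial $p'$-element $t\in H$. By \eqref{str} it normalises $U$, so after conjugating by $U$ we have $t\in T$. Suppose that $P'=P$ and $G\ne\SL_2(q)$. We derive a contradiction from $[U,t]\le O\le Q$.

If $G=\SL_n(q)$, then $t$ acts non-trivially on a simple root subgroup. That subgroup lies in $O$ and equals $Z^\gamma$ for some $\gamma\notin P$, contrary to $O\cap O^\gamma=1$.

Next suppose that $G$ is not linear and is not a Suzuki or Ree group. Since $[U,t]\le Q$, every root of the Levi subgroup of $P$ is trivial on $t$. If $G$ is not unitary, there is just one other simple root $\beta$. It has coefficient $2$ in $\theta$ and coefficient $1$ in the other roots of the unipotent radical. Since $\theta(t)\ne1$, we have $\beta(t)\ne1$. If $G$ is unitary there are two other simple roots, with $\beta'(t)=\beta(t)^q$ and $\theta(t)=\beta(t)\beta'(t)$, so both are non-trivial on $t$. In either case $C_Q(t)=1$, and hence $O=Q$. But $Q$ is non-abelian unless $G=\Sp_n(q)$ with $q$ even. In that case the root subgroup of $\varepsilon_1+\varepsilon_2$ lies in $Q\cap Q^\gamma$, where $\gamma$ interchanges $\varepsilon_1$ and $\varepsilon_2$.

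If $G$ is $\Sz(q)$ or ${}^2G_2(q)$, then $t$ acts non-trivially on the irreducible $T$-module $U/\Phi(U)$. Thus $O=U$, which is not abelian.

If $G={}^2F_4(q)$, the Levi subgroup of $P$ involves the two middle nodes. Hence $t$ acts non-trivially on the root subgroup of order $q$ supported on the roots $1000$ and $0001$, and this subgroup lies in $O$. So does its conjugate under the Levi subgroup, which is supported on $1220$ and $0121$. These two subgroups do not commute, because $1000+0121$ is a root with structure constant $\pm1$.

We conclude that $G=\SL_n(q)$ and $O=R$, the group of transvections with axis $\langle e_1,\dots,e_{n-1}\rangle$. Let $g\in Z$ be given by $e_n\mapsto e_n+e_1$. Let $L(\lambda)$ be a non-trivial summand of $V$, with $\lambda$ a $q$-restricted partition and $\lambda_n=0$. If $\lambda_2>0$, consider an extremal vector whose weight has first entry $\lambda_1$ and last entry $\lambda_2$. It is fixed by $g$ but not by $R$, contrary to \eqref{ti}. By Steinberg's tensor product theorem, $L(\lambda)$ is therefore a product of distinct twists of modules $\Sym^aN$ with $0<a<p$. Suppose that there are two factors, of degrees $a$ and $b$. The vector
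$$e_1^{a-1}e_n\otimes e_1^b-e_1^a\otimes e_1^{b-1}e_n,$$
tensored with powers of $e_1$ in any other factors, is again fixed by $g$ but not by $R$. So there is only one factor. Finally, $V^R$ is spanned by monomials in $e_1,\dots,e_{n-1}$ and by the trivial summands, which gives the description of $T_0$. \qed

\subsection{Proof of Lemma \ref{list}}
Let $g$ be the element and $L=L(\lambda)$. On a tensor product $A\otimes A'$, the rank of $g-1$ is at least $\dim A'$ times its rank on $A$. By the tensor product theorem, either $\bG=\SL_2$ and $L$ is a product of two twists of $N$, which gives (a) or (e), or we may assume that $\lambda$ is $p$-restricted.

The closure of the $\bG$-class of $g$ contains a root element $x_\alpha(1)$, which is then also a bireflection. We may take $\alpha$ to be long, unless $p=2$ in types $B$, $C$, $F_4$, or $p=3$ in type $G_2$; see \cite{Sp}. The module $L$ is the direct sum of its $\alpha$-strings. Suppose that $\mu\in W\lambda$ and $j=\langle\mu,\alpha^\vee\rangle>0$. The string through $\mu$ has the $\SL_2$-module $L(j)$ as a composition factor. It therefore contributes at least $1$ to $\nu(x_\alpha(1))$, and at least $2$ unless $j$ is a power of $p$. In particular, the reflection $s_\alpha$ moves at most four points of $W\lambda$.

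Suppose that $\bG$ is simply laced of rank $l$. Then $W$ is generated by $l$ conjugates of $s_\alpha$, so $|W\lambda|\le2l+1$. Up to graph automorphisms, $\lambda$ is a multiple of $\omega_1$ in type $A_l$ or $D_l$, where $D_3=A_3$ is included.

In type $F_4$, $s_\alpha$ lies in a reflection subgroup of type $D_4$. This subgroup has no fixed point on $W\lambda$, and $s_\alpha$ moves at least four points in each of its orbits. By the previous count $|W\lambda|=8$, which is impossible.

In types $B_l$ and $C_l$, counting signed permutations shows that $\lambda$ is a multiple of $\omega_1$, or of $\omega_l$ with $l\le3$. In type $G_2$, either $\lambda$ is a multiple of the highest short root and $\alpha$ is long, or $\lambda$ is a multiple of the highest root and $\alpha$ is short.

Thus $\lambda=m\omega$ with $\omega$ fundamental and $m<p$. If four points are moved, then $j$ is a power of $p$ divisible by $m$, so $m=1$. For the same reason $\omega_3$ in type $C_3$ requires $p=2$, and the highest root of $G_2$ requires $p=3$. These two modules are twists, by exceptional isogenies, of the spin module and of the minimal module. If two points are moved, then either $p=2$ and $m=1$, or $L=\Sym^mN$ for $\SL_n$ or $\Sp_n$ with $\alpha$ long. In the latter case $\nu(x_\alpha(1))=\dim\Sym^{m-1}N$, so $m=1$ or $m=n=2$. A transvection requires that only two points are moved and that $m=1$, which gives the last assertion of the lemma.

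For the Suzuki and Ree groups, the closure of the class of $g$ is $F$-stable, and so contains both long and short root elements. This excludes ${}^2G_2(q)$, and it excludes transvections for $\Sz(q)$. Restricting the remaining modules to $G$ gives the stated list. \qed

\end{document}
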